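\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vac}{|\mathbf{0}\rangle}
\newcommand{\cav}{\langle\mathbf{0}|}
\newcommand{\statement}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\title{The number of Everett worlds and the mesoscopic anthropic principle for typical local dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mesoscopic Anthropic Principle of Kamenshchik and Teryaev assumes that quantum branching supplies enough worlds to contain even very improbable structures. Its quantitative support has been a dimensional estimate. We derive the existence, the number and the weights of the worlds from the Schr\"odinger equation for a homogeneous lattice universe in any dimension $D$, with nearest-neighbour interactions and a factorized initial state. For almost all couplings, every event in every finite region has positive weight. For a cube of side $r$ at a fixed time and for typical couplings, the logarithm of the number of worlds of weight at least $e^{-L}$ is of order $\min\{r^D,\sqrt{r^{D-1}L}\}$, once $L$ exceeds a multiple of $r^{D-1}$. This holds up to constant factors if a cell has at least 27 states, and up to a logarithmic factor otherwise. The square-root law was known up to logarithms as a worst-case bound, attained by specially designed Hamiltonians. We show that it is the typical behaviour of static, translation-invariant ones.
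\end{abstract}

\section{Introduction}

In the interpretation of quantum mechanics proposed by Everett (1957), no outcome of a measurement is discarded. This changes the status of improbable events, since an event of tiny but non-zero amplitude still takes place in some branch of the wave function. McFadden (2001) considered this possibility for the first self-replicating molecule. Kamenshchik and Teryaev (2008; 2013) developed it into a general proposal, the Mesoscopic Anthropic Principle (MAP). The fundamental constants are common to all the Everett worlds, the worlds differ in planetary, chemical and biological circumstances, and observers find themselves where these circumstances are favourable.

Following Zeh (1973) and Barvinsky and Kamenshchik (1995), these authors identify the worlds with the terms of the bi-orthogonal, or Schmidt, decomposition of the wave function. Their proposal then rests on two physical claims. The first is that the branches containing the required structures exist, however small their weight. The second is that the worlds are extremely numerous. On dimensional grounds their number is estimated as $N=f(T/t_P)$, where $T$ is the age of the Universe, $t_P$ is the Planck time and $f$ is roughly exponential.

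Neither claim was derived from a dynamical law, and the existence of the required branches remains a premise in recent versions of the argument (Baxter, 2026). In the decoherence approach even the meaning of the number of worlds is problematic (Wallace, 2012; Strasberg et al., 2026). In the bi-orthogonal approach the question becomes precise once a subsystem is chosen: how many eigenvalues of its density matrix exceed a given threshold $e^{-L}$?

Essentially the same question arises in the simulation of quantum dynamics, where one asks how many Schmidt terms must be kept to reach the accuracy $e^{-L}$. Upper bounds were obtained by Eisert and Osborne (2006), Kuwahara, Alhambra and Anshu (2021) and Kim et al.\ (2025). The strongest published result known to us is that of Mackay, Kim, Vu and Kuwahara (2026). For static short-range Hamiltonians and a boundary of area $A$, they bound the logarithm of this number by $AT+\sqrt{AL}$, up to logarithmic factors. They also show, again up to logarithms, that the square root cannot be improved. For this they construct special Hamiltonians with exponentially decaying interactions.

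A worst-case statement of this kind does not help the MAP. The principle needs a \emph{lower} bound, and one which holds without any tuning of the interactions. Here we prove such a bound for static, translation-invariant, nearest-neighbour Hamiltonians. They depend on a fixed finite number of couplings, so nothing can be adjusted to the size of the region or to the threshold. We find that for almost all couplings all the kinematically possible worlds exist. We also find that typical couplings attain the square-root law, with no logarithmic loss if a cell has at least 27 states.

The paper is arranged as follows. The second section describes the model and states the main theorems, and the third derives the upper bound. The fourth section shows how a single example with complex couplings controls almost all physical Hamiltonians. The fifth and sixth sections construct two such examples and finish the proofs. The seventh section applies the results to prescribed structures, the eighth discusses the size of the small weights, and the last one summarizes what has and has not been established.

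\section{Everett worlds of a lattice universe}

Let the universe be the lattice $\mathbb{Z}^D$, $D\ge1$, whose cells have basis states $|0\rangle,\dots,|q-1\rangle$, $q\ge2$. The Hamiltonian is
\begin{equation}
H(h)=\sum_{x}\sum_{\mu=1}^{D}(h_\mu)_{x,\,x+e_\mu},
\label{H}
\end{equation}
where $h_1,\dots,h_D$ are Hermitian $q^2\times q^2$ matrices. This form includes one-cell terms. By the \emph{couplings} we mean the $p=Dq^4$ real numbers given by the diagonal entries of the $h_\mu$ and by the real and imaginary parts of the entries above the diagonal.

Initially every cell is in the state $|0\rangle$. We denote this product state by $\vac$ and put $\hbar=1$. The state at time $T$ depends only on the dimensionless couplings $g=Th$, and we write
\[
\tau=\max_\mu\|g_\mu\|=|T|\max_\mu\|h_\mu\|.
\]

As the subsystem we take the cube $\Lambda=\{1,\dots,r\}^D$, whose face has area $A=r^{D-1}$. If the sum in (\ref{H}) is restricted to a finite box $\Omega\supset\Lambda$, then
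\begin{equation}
e^{-iH(g)}\vac=\sum_{x,y}\Psi^\Omega_{xy}(g)\,|x\rangle_\Lambda|y\rangle_{\Omega\setminus\Lambda},
\qquad \rho^\Omega_\Lambda=\Psi^\Omega(\Psi^\Omega)^\dagger .
\label{Psi}
\end{equation}
As $\Omega$ grows to $\mathbb{Z}^D$, the density matrix of any finite set $\Delta$ tends to a limit $\rho_\Delta(g)$ (see Section 4). The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $\rho_\Lambda(g)$ are the weights of the worlds, and we count them by
\[
N(\varepsilon)=\#\{n:\lambda_n\ge\varepsilon\}.
\]

The first result concerns existence. Recall that numbers are algebraically independent if they satisfy no non-trivial polynomial equation with rational coefficients. Almost all points of $\mathbb{R}^p$ have such coordinates.

\statement{Theorem 1.} {\it Let the couplings $h$ be algebraically independent. Then, for all $T$ outside a countable set, $\rho_\Delta(Th)$ is positive definite for every finite $\Delta$. In particular, the cube $\Lambda$ has exactly $q^{r^D}$ worlds.}
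\medskip

The second result concerns the weights. Fix any $J>0$, let $g$ be uniformly distributed in $[-J,J]^p$, and write $\|f\|_a=(\mathbb{E}|f(g)|^a)^{1/a}$ for $1\le a<\infty$. This distribution only expresses what we mean by typical couplings; each Hamiltonian is perfectly homogeneous. The letters $c$ and $C$ denote positive constants. They may depend on $D,q,J,a$ and on the number $\delta$ below, but not on the size of the region or the index of the world.

\statement{Theorem 2.} {\it
(a) For every real $g$, every $r$ and every $L\ge0$,
\begin{equation}
\ln N(e^{-L})\le 4Dq^2A\tau+\sqrt{8DAL\ln q}.
\label{upper}
\end{equation}
(b) If $q\ge27$, there is $c>0$ such that, for all $r$ and all $n\le\lceil e^{cr^D}\rceil$,
\begin{equation}
\Big\|\ln\frac1{\lambda_n}\Big\|_a\le C\Big(A+\frac{\ln^2 n}{A}\Big).
\label{lower}
\end{equation}
(c) For every $q\ge2$ and $0<\delta<1$, for all $r$ and all $n\le(1-\delta)q^{r^D}$,
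\begin{equation}
\Big\|\ln\frac1{\lambda_n}\Big\|_a\le C\Big(A+\frac{\ln^2 n}{A}\Big)\ln\Big(2+\frac{\ln n}{A}\Big).
\label{lowerlog}
\end{equation}}

Parts (a) and (b) match. Indeed, let $q\ge27$ and fix a probability less than one. Apply Markov's inequality to (\ref{lower}) with $n=\lceil\exp(c'\min\{r^D,\sqrt{AL}\})\rceil$ and a small $c'>0$. Together with (\ref{upper}) and $N\le q^{r^D}$, this gives a constant $C'$ such that, for each $r$ and each $L\ge C'A$,
\begin{equation}
c'\min\{r^D,\sqrt{AL}\}\le\ln N(e^{-L})\le C'\min\{r^D,\sqrt{AL}\}
\label{law}
\end{equation}
with at least the chosen probability.

\section{Branching and locality}

We begin with part (a), which is the simplest. The use of many neighbouring cuts at once goes back to Arad et al.\ (2013) and also underlies the work of Mackay et al.\ (2026). We combine it with a transfer operator acting along space instead of time, as in (Ba\~nuls et al., 2009).

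For a compact operator $R$ with singular values $s_n$, put $\Sigma_\kappa(R)=\sum_ns_n^\kappa$. We need two standard inequalities (McCarthy, 1967):
\begin{equation}
\Sigma_{2/k}(R_1\cdots R_k)\le\prod_{j=1}^k\Sigma_2(R_j)^{1/k},
\qquad
\Sigma_\kappa(R+R')\le\Sigma_\kappa(R)+\Sigma_\kappa(R'),
\label{schatten}
\end{equation}
the second for $0<\kappa\le1$.

Take an integer $0\le\ell<r/2$ and divide $\Omega$ into layers. Layer $0$ is $\Omega\setminus\Lambda$, layers $1,\dots,\ell$ are the successive outer shells of $\Lambda$, and layer $\ell+1$ is the remaining core. A shell has at most $2DA$ cells. Only consecutive layers interact, through at most $2DA$ bonds. Expanding one factor of each bond in matrix units, we write the interaction of layers $j$ and $j+1$ as
\[
\tau\sum_\alpha P_\alpha\otimes P'_\alpha,\qquad\|P_\alpha\|,\|P'_\alpha\|\le1,
\]
with at most $2Dq^2A$ terms.

Let $\xi_j$ denote a finite list of times $0<t_1<\dots<t_n<1$ and labels $\alpha_1,\dots,\alpha_n$ for this interaction. We give such lists the measure $\tau^ndt_1\cdots dt_n$, summed over $n\ge0$ and over the labels. Its total mass is at most $e^b$, where $b=2Dq^2A\tau$. The Dyson expansion in all the interlayer interactions reads
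\begin{equation}
e^{-iH}\vac=\int d\xi_0\cdots d\xi_\ell\;
\psi_0(\xi_0)\otimes\psi_1(\xi_0,\xi_1)\otimes\cdots\otimes\psi_\ell(\xi_{\ell-1},\xi_\ell)\otimes\psi_{\ell+1}(\xi_\ell).
\label{dyson}
\end{equation}
Here $\psi_j$ is, up to a phase, the result of the unitary evolution of layer $j$ with the operators $P_\alpha,P'_\alpha$ inserted at the listed times. Hence $\|\psi_j\|\le1$.

Fix configurations $x_1,\dots,x_\ell$ of the shells. By (\ref{dyson}), the corresponding block of rows of $\Psi^\Omega$ is a product of $\ell+2$ integral operators. The two extreme ones, built from $\psi_0$ and $\psi_{\ell+1}$, have $\Sigma_2\le e^b$. The others have the kernels $\langle x_j|\psi_j(\xi_{j-1},\xi_j)\rangle$, of modulus at most one, so they have $\Sigma_2\le e^{2b}$. There are at most $q^{2DA\ell}$ blocks, and (\ref{schatten}) yields
\begin{equation}
\sum_n\lambda_n^{1/(\ell+2)}\le q^{2DA\ell}e^{2b}.
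\label{renyi}
\end{equation}
This bound does not depend on $\Omega$ and passes to the limit. It also holds for $\ell\ge r/2$, since then $q^{r^D}\le q^{2A\ell}$. Therefore, for every integer $\ell\ge0$,
\[
\ln N(e^{-L})\le2b+2DA\ell\ln q+\frac{L}{\ell+2}.
\]
The choice $\ell=\lfloor\sqrt{L/(2DA\ln q)}\rfloor$ gives (\ref{upper}).

\section{From one set of couplings to almost all}

To bound the weights from below we continue the couplings into the complex domain. For $g\in\mathbb{C}^p$ the $g_\mu$ are arbitrary complex matrices. The first formula in (\ref{Psi}) still defines $\Psi^\Omega(g)$, and we put
\[
\rho^\Omega_\Delta(g)=\Tr_{\Omega\setminus\Delta}\big(e^{-iH(g)}\vac\cav e^{iH(g)}\big).
\]
Both are entire functions of $g$, but the second formula in (\ref{Psi}) is now guaranteed only for real $g$. The matrix elements of $\rho^\Omega_\Delta$ are
\begin{equation}
\sum_{j\ge0}\frac{i^j}{j!}\cav\ad_{H(g)}^{\,j}(O)\vac,
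\label{taylor}
\end{equation}
where $O$ is a matrix unit on $\Delta$ and $\ad_H(O)=[H,O]$. The $j$th term is a homogeneous polynomial of degree $j$ in the couplings, with coefficients in $\mathbb{Z}[i]/j!$. It does not depend on $\Omega$ once $\Omega$ is large enough.

Each commutator with a bond adds at most one cell to the support. This gives the classical estimate (Robinson, 1968), valid for every $O$ supported in $\Delta$:
\[
\|\ad_H^{\,j}(O)\|\le(4D\tau)^j\,|\Delta|(|\Delta|+1)\cdots(|\Delta|+j-1)\,\|O\|.
\]
Put $\eta=1/(16Dq^2)$ and let $\mathcal{P}$ be the polydisc in which all the couplings have modulus less than $\eta$. In $\mathcal{P}$ we have $\tau\le1/(8D)$, and summing the series gives
\begin{equation}
\|e^{izH(g)}Oe^{-izH(g)}\|\le2^{|\Delta|}\|O\|
\label{robinson}
\end{equation}
in each of the following two cases:
\begin{equation}
g\in\mathcal{P},\ |z|\le1;\qquad\qquad g\in\mathcal{P}\cap\mathbb{R}^p,\ |\operatorname{Im}z|<1.
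\label{domains}
\end{equation}
The second case follows from the first by unitarity.

The functions $\rho^\Omega_\Delta$ are thus uniformly bounded, and their Taylor coefficients stabilize. By the theorems of Montel and Vitali they converge. The limit $\rho_\Delta(g)$ is holomorphic in $\mathcal{P}$, and for real $g\in\mathcal{P}$ the function $\rho_\Delta(zg)$ is holomorphic in the strip $|\operatorname{Im}z|<1$. In particular, the limit exists for all real couplings and is real-analytic in time.

The ordered eigenvalues are not analytic, so we work with their elementary symmetric functions
\[
e_M(\rho)=\sum_{n_1<\dots<n_M}\lambda_{n_1}\cdots\lambda_{n_M}.
\]
These are sums of principal minors of $\rho$. We claim that in both cases (\ref{domains})
\begin{equation}
|e_M(\rho_\Lambda(zg))|\le e^{2AM|z|}.
\label{eMupper}
\end{equation}

To see this, write $H=H_0+V$, where $V$ consists of the at most $2DA$ bonds leaving $\Lambda$, and let $W(z)=e^{izH_0}e^{-izH}$. Then $W'=-iV(z)W$, with $V(z)=e^{izH_0}Ve^{-izH_0}$. The estimate (\ref{robinson}) applies equally to $H_0$ and gives $\|V(z)\|\le8DA\tau\le A$. Hence $\|W(z)^{\pm1}\|\le e^{A|z|}$. Since $e^{izH_0}$ factorizes, $\rho^\Omega_\Lambda(zg)$ is similar to the partial trace of $W\vac\cav W^{-1}$, whose trace norm is at most $e^{2A|z|}$. The trace norm bounds the sum of the moduli of the eigenvalues, and (\ref{eMupper}) follows.

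Conversely, $e_M$ controls the individual weights. For real $g$ we have
\[
e_M\le(\lambda_1\cdots\lambda_M)^{1/2}\Big(\sum_j\lambda_j^{1/2}\Big)^M.
\]
We use $\lambda_1\cdots\lambda_M\le\lambda_n^{M-n+1}$ and (\ref{renyi}) with $\ell=0$. For $g\in[-J,J]^p$ and $n\le M$ this gives
\begin{equation}
\ln\frac1{\lambda_n}\le\frac{2}{M-n+1}\Big(\ln\frac1{e_M}+CAM\Big).
\label{extract}
\end{equation}

A bounded analytic function which is not small at one point cannot be very small on a large set. This principle is familiar from inequalities of Cartan and Remez type (Brudnyi, 1999), and in a related form from reductions of the worst case to the average case for quantum circuits (Bouland et al., 2019). We prove the version we need.

\statement{Lemma 1.} {\it Let either $F(g)=e_M(\rho_\Lambda(g))$ and $B=2AM$, or $F(g)=\langle\phi|\rho_\Delta(g)|\phi\rangle$ with a unit vector $\phi$ and $B=|\Delta|$. Suppose that $|F|\ge e^{-Y}$, $Y\ge0$, at some complex point whose couplings have modulus at most $\eta/2$. Then
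\[
\|\ln F\|_a\le C(B+Y),
\]
where $C$ depends only on $D,q,J,a$.}
\medskip

Consider first one variable. Let $f$ be holomorphic, with $|f|\le1$, in an open disc or rectangle. Let $I$ be a compact real segment in this domain, and let $z_0$ range over a compact subset of the domain. Then
\begin{equation}
\Big(\int_I\big|\ln|f(x)|\big|^adx\Big)^{1/a}\le C\ln\frac1{|f(z_0)|},
\label{onevar}
\end{equation}
with $C$ independent of $f$.

Indeed, map the domain conformally onto the unit disc, so that $I$ and $z_0$ fall into $|\zeta|\le\varrho<1$. The Blaschke factorization writes $-\ln|f|$ as a sum of non-negative terms: one harmonic term, and one term $-\ln|(\zeta-w)/(1-\bar w\zeta)|$ for each zero $w$. The harmonic term and the terms with $|w|\ge(1+\varrho)/2$ obey the required bound by Harnack's inequality in the disc $|\zeta|<(1+\varrho)/2$. Each remaining term is at least a positive constant at $z_0$. It has bounded $L^a$ norm on $I$, because its singularity is logarithmic. Minkowski's inequality now gives (\ref{onevar}).

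By (\ref{robinson}) and (\ref{eMupper}), $|e^{-B}F|\le1$ in $\mathcal{P}$. Apply (\ref{onevar}) to each of the $p$ variables in turn, with $I=[-\eta/2,\eta/2]$. Since $0\le F\le1$ at real points, we get
\begin{equation}
\int_{I^p}|\ln F(g)|^adg\le C(B+Y)^a.
\label{smallcube}
\end{equation}
Now put $T_0=\max\{1,2J/\eta\}$. For $g\in I^p$, the function $F(zg)$ is bounded by $e^{(2+3T_0)B}$ in the rectangle $|\operatorname{Re}z|<3T_0$, $|\operatorname{Im}z|<1$. Using (\ref{onevar}) there with $z_0=1$, we find
\[
\int_{T_0}^{2T_0}|\ln F(tg)|^adt\le C\big(B+|\ln F(g)|\big)^a.
\]
Integrate this over $g\in I^p$ and use (\ref{smallcube}). For each $t\in[T_0,2T_0]$ the cube $tI^p$ contains $[-J,J]^p$, and the Jacobian $t^p$ is bounded. Lemma 1 is proved.

It remains to find one point where $e_M$ is not too small. We shall get it from an order of vanishing alone. The reason this suffices is arithmetic: a non-zero Taylor coefficient cannot be smaller than the inverse of its denominator.

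Let $M$ and $m$ be positive integers. We say that $\Lambda$ \emph{admits an $(M,m)$-minor} if there is $g_0\in\mathbb{C}^p$ with the following property. For all large boxes $\Omega=\{1-R,\dots,R\}^D$, some $M\times M$ minor of $\Psi^\Omega(tg_0)$ vanishes at $t=0$ to order at most $Mm$. The operator $-iH(g_0)$ may be any translation-invariant nearest-neighbour operator, with no condition of Hermiticity.

\statement{Lemma 2.} {\it Let $\Lambda$ admit an $(M,m)$-minor.

(i) If $g_*$ is real and its couplings are algebraically independent, then $\lambda_M(tg_*)>0$ for all small $t>0$.

(ii) For $n\le M$ and $\theta=M/(M-n+1)$,
\begin{equation}
\Big\|\ln\frac1{\lambda_n}\Big\|_a\le C\theta\big(A+\theta m\ln(2\theta m)\big),
\label{arith}
\end{equation}
where $C$ depends only on $D,q,J,a$.}
\medskip

Choose $\Omega$ so large that the Taylor series of $\rho^\Omega_\Lambda$ and $\rho_\Lambda$ agree through degree $2Mm$. For some $j\le Mm$, the coefficient of $t^j$ in the given minor of $\Psi^\Omega(tg)$ is a polynomial in $g$ over $\mathbb{Q}(i)$ which is non-zero at $g_0$. It is therefore non-zero at $g_*$ too.

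The eigenvalues of a Hermitian matrix depending analytically on a real parameter can be chosen analytic (Rellich's theorem; see Kato, 1966). So, for small $t>0$, the ordered eigenvalues of $\rho^\Omega_\Lambda(tg_*)$ have orders of vanishing $\nu_1\le\nu_2\le\dots$. The product of the $M$ largest singular values of a matrix bounds each of its $M\times M$ minors. Since $g_*$ is real, (\ref{Psi}) gives
\begin{equation}
\nu_1+\dots+\nu_M\le2Mm.
\label{orders}
\end{equation}
A Hermitian perturbation moves each ordered eigenvalue by at most its norm (Weyl's inequality). Hence the first $M$ eigenvalues of $\rho_\Lambda(tg_*)$ have the same orders, which proves (i).

For (ii) put $M'=\lfloor(M+n)/2\rfloor$ and $K=\lceil4\theta m\rceil$. Both $M-M'+1$ and $M'-n+1$ are at least $M/(2\theta)$, so (\ref{orders}) implies $\nu_{M'}\le K$. The function $e_{M'}(\rho_\Lambda(tg_*))$ is a sum of non-negative terms. It therefore vanishes to the exact order
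\[
\nu=\nu_1+\dots+\nu_{M'}\le KM'.
\]

Let $\tilde\rho(g)$ be the Taylor polynomial of $\rho_\Lambda(g)$ of degree $K$. It is Hermitian for real $g$, and the eigenvalues of $\tilde\rho(tg_*)$ are $\lambda_j+O(t^{K+1})$. In the expansion of $e_{M'}(\tilde\rho(tg_*))$, a term containing $j\ge1$ of these errors has order at least
\[
j(K+1)+\nu_1+\dots+\nu_{M'-j}>\nu.
\]
Thus the homogeneous parts of degree $\nu$ of $e_{M'}(\rho_\Lambda(g))$ and of $e_{M'}(\tilde\rho(g))$ take the same non-zero value at $g_*$. Both are polynomials over $\mathbb{Q}(i)$, so by algebraic independence they coincide.

By (\ref{taylor}), the entries of $K!\,\tilde\rho$ have coefficients in $\mathbb{Z}[i]$. Hence some Taylor coefficient of $e_{M'}(\rho_\Lambda)$ of degree $\nu$ has modulus at least $(K!)^{-M'}$. Cauchy's estimate then provides a point, with all couplings of modulus $\eta/2$, at which
\[
|e_{M'}(\rho_\Lambda)|\ge(\eta/2)^{\nu}(K!)^{-M'}\ge\exp\big(-M'K\ln(2K/\eta)\big).
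\]
Lemma 1 and (\ref{extract}), with $M'$ in place of $M$, give (\ref{arith}). Lemma 2 is proved.

\section{Existence of all the worlds}

Both of our examples are chains which are symmetric under reflection in the bond between the cells $0$ and $1$. Their amplitudes form Gram matrices, so cancellations are excluded. This is the mechanism of reflection positivity (Fr\"ohlich et al., 1978).

The first example is the non-Hermitian clock chain of Baxter (1989). The repeated commutators of its edge operator, which we use below, were studied by Fendley (2014). Let $X|u\rangle=|u+1\bmod q\rangle$ and $Z|u\rangle=\omega^u|u\rangle$, where $\omega=e^{2\pi i/q}$. For $D=1$, let $-iH(g_0)$ have the bond term
\[
X^{-1}\otimes X+\tfrac12(Z\otimes1+1\otimes Z).
\]

\statement{Lemma 3.} {\it For $D=1$ and $1\le\ell\le r$, the interval $\Lambda$ admits a $(q^\ell,2q\ell^2)$-minor. For every $D$, the cube $\Lambda$ admits a $(q^{r^D},2qAr^2)$-minor.}
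\medskip

Let $G$ be the part of $-iH(g_0)$ acting on the cells $1,\dots,R$, where $R>r$. On the cells $j\le0$ relabel the basis by $u\to-u\bmod q$, and identify cell $1-j$ with cell $j$. The left part of $-iH(g_0)$ then becomes the complex conjugate of $G$, and the central interaction becomes $X_0X_1$.

Arrange the amplitudes of $e^{-itH(g_0)}\vac$ in a matrix $\Gamma(t)$, with rows labelled by the right half and columns by the left half. It satisfies
\[
\dot\Gamma=G\Gamma+\Gamma G^\dagger+X_1\Gamma X_1^\dagger,\qquad\Gamma(0)=\vac\cav .
\]
With $X(s)=e^{-sG}X_1e^{sG}$ we obtain, for $t>0$ and any vector $v$,
\begin{equation}
\langle v|\Gamma(t)|v\rangle=\sum_{k\ge0}\int_{0<s_1<\dots<s_k<t}
\big|\langle v|e^{tG}X(s_k)\cdots X(s_1)\vac\big|^2\,ds .
\label{gram1}
\end{equation}

Let $\mathcal{S}_\ell$ be the space of states of the right half in which all cells beyond $\ell$ are in the state $|0\rangle$. We show that it is spanned by low-order Taylor coefficients of the vectors $X(s_k)\cdots X(s_1)\vac$. Put
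\[
\gamma_0=X_1,\qquad\gamma_{2j-1}=Z_j,\qquad\gamma_{2j}=X_j^{-1}X_{j+1}\quad(j\ge1).
\]
Then $G=\gamma_1+\gamma_2+\dots$, apart from an irrelevant factor $1/2$ at the far end. Consecutive $\gamma$'s commute up to a factor $\omega^{\pm1}$, and all other pairs commute. By induction, $\ad_G^{\,n}(\gamma_0)$ is a non-zero multiple of $\gamma_n\cdots\gamma_0$ plus a polynomial in $\gamma_0,\dots,\gamma_{n-1}$. Consequently
\[
O_j:=\ad_G^{\,2j-2}(X_1)=U_jX_j+U'_j,
\]
where $U_j$ and $U'_j$ act on the cells $1,\dots,j-1$ and $U_j$ is invertible.

Take $\phi\in\mathcal{S}_{j-1}$ and $0\le u<q$. The vector $O_j^u\phi$ equals $U_j^uX_j^u\phi$ plus terms in which cell $j$ has a value less than $u$. By this triangularity, and by induction on $j$, the vectors
\begin{equation}
O_\ell^{u_\ell}\cdots O_1^{u_1}\vac,\qquad0\le u_j<q,
\label{span}
\end{equation}
span $\mathcal{S}_\ell$. Up to a non-zero factor, each of them is a Taylor coefficient of $X(s_k)\cdots X(s_1)\vac$, with $k\le k_0=(q-1)\ell$ and with total degree at most $m_0=(q-1)\ell(\ell-1)$.

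Let $v\in\mathcal{S}_\ell$ be a unit vector. In this paragraph the constants may depend on $\ell$ and $R$, but not on $v$ or $t$. For small $t$, the vector $e^{tG^\dagger}v=v+O(t)$ has an overlap bounded away from zero with one of the vectors (\ref{span}). Keep only the corresponding value of $k$ in (\ref{gram1}), and rescale $s_j=t\sigma_j$. Up to $O(t^{m_0+1})$, the amplitude is a polynomial in $\sigma$ of degree at most $m_0$, one of whose coefficients has modulus at least $\mathrm{const}\cdot t^{m_0}$. All norms on such polynomials are equivalent. Hence
\[
\langle v|\Gamma(t)|v\rangle\ge\mathrm{const}\cdot t^{k_0+2m_0}\ge\mathrm{const}\cdot t^{2q\ell^2}.
\]
The block of $\Gamma(t)$ on $\mathcal{S}_\ell$ is a $q^\ell\times q^\ell$ submatrix of $\Psi^\Omega(tg_0)$, and its determinant vanishes to order at most $q^\ell\cdot2q\ell^2$.

In dimension $D$ we use the same bond term along the first axis and zero along the others. The box splits into independent chains, of which $A$ cross $\Lambda$. We take the above block with $\ell=r$ on each of these, and the configuration $\mathbf{0}$ on all the other chains. The resulting submatrix is the $A$th tensor power of the block, multiplied by a scalar $1+O(t)$. This proves Lemma 3.

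Theorem 1 now follows. By Lemmas 2 and 3, $\det\rho_\Lambda(Th)>0$ for small $T>0$. This determinant is real-analytic in $T$, so its zeros form a countable set. Remove these sets for all $r$. Any finite $\Delta$ lies in a translate of some cube, the state is translation-invariant, and a partial trace of a positive definite matrix is positive definite. Theorem 1 is proved.

\section{Timing of signals as a source of worlds}

The clock chain needs $m\sim\ell^2$ orders of perturbation theory to produce $e^{c\ell}$ worlds. By (\ref{arith}), the cost in the logarithm of the weight is then $\ell^2\ln\ell$. To match the upper bound we must produce as many worlds at order $m\sim\ell^2/\ln\ell$. A typical bond may then act only about $\ell/\ln\ell$ times, so each action has to carry about $\ln\ell$ bits. A cell cannot hold so many bits, but the \emph{times} of the actions can. We now show that a static homogeneous rule is able to use them.

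\statement{Lemma 4.} {\it Let $D=1$, $q\ge27$ and $k\ge2$. Put $s=\lceil\log_2k\rceil$ and $\ell_k=1+k(s+1)$. If $r\ge\ell_k$, then $\Lambda$ admits a $(k!,\,5k\ell_k)$-minor.}
\medskip

Our chain transports signals of three types: candidate ($\mathsf c$), waiting ($\mathsf w$) and marked ($\mathsf m$). Besides $|0\rangle$, a cell has the following 13 states and a primed copy of each, which makes 27 in all. Any further states are not used.
\begin{itemize}
\item A \emph{source} $\mathsf S$.
\item A \emph{filter} $\mathsf F(\beta,u)$, with a parity $\beta\in\{0,1\}$ and a buffer $u\in\{\varnothing,\mathsf c,\mathsf w,\mathsf m\}$.
\item A \emph{converter} $\mathsf K(u)$, with a buffer $u\in\{\varnothing,\mathsf c,\mathsf m,\mathsf m^*\}$.
\end{itemize}
We define emission operators $E_\alpha$, absorption operators $I_\alpha$ and a one-cell operator $Q$. They vanish on all basis states not listed:
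\begin{align*}
E_\alpha\mathsf F(\beta,\alpha)&=\mathsf F(\beta,\varnothing)\quad(\alpha=\mathsf c,\mathsf w,\mathsf m),
& E_{\mathsf c}\mathsf S&=\mathsf S,\\
E_\alpha\mathsf K(\alpha)&=\mathsf K(\varnothing)\quad(\alpha=\mathsf c,\mathsf m),
& I_{\mathsf c}\mathsf F(0,\varnothing)&=\mathsf F(1,\mathsf c),\\
I_\alpha\mathsf F(\beta,\varnothing)&=\mathsf F(\beta,\alpha)\quad(\alpha=\mathsf w,\mathsf m),
& I_{\mathsf c}\mathsf F(1,\varnothing)&=\mathsf F(0,\mathsf w),\\
I_\alpha\mathsf K(\varnothing)&=\mathsf K(\mathsf m^*)\quad(\alpha=\mathsf c,\mathsf m),
& I_{\mathsf w}\mathsf K(\varnothing)&=\mathsf K(\mathsf c),\\
Q\,\mathsf K(\mathsf m^*)&=\mathsf K(\mathsf m),
& Q\,\mathsf K'(\mathsf m^*)&=\mathsf K'(\mathsf m),
\end{align*}
and
\[
Q|0\rangle=\mathsf S+\mathsf F(0,\varnothing)+\mathsf F(1,\varnothing)+\mathsf K(\varnothing)+(\text{the same four states, primed}).
\]
The operators $E'_\alpha$ and $I'_\alpha$ act in the same way on the primed states. As the bond term of $-iH(g_0)$ we take
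\begin{equation}
\sum_\alpha\big(E_\alpha\otimes I_\alpha+I'_\alpha\otimes E'_\alpha+E_\alpha\otimes E'_\alpha\big)+\tfrac12(Q\otimes1+1\otimes Q).
\label{automaton}
\end{equation}
It does not depend on $k$.

Thus $Q$ creates from $|0\rangle$ a source, a filter or a converter, primed or unprimed, and the cell keeps this kind for ever. Signals hop to the right through unprimed cells and to the left through primed cells, without overtaking. Where an unprimed cell stands to the left of a primed one, two signals of equal type can annihilate. A filter lets every second candidate pass and turns the others into waiting signals. A converter marks the candidates which reach it and turns waiting signals back into candidates. Every signal which leaves a converter as a marked one needs an extra move $\mathsf m^*\to\mathsf m$ there. We call this move a \emph{delay}.

We next choose the rows and columns of the minor. On the cells $1-\ell_k,\dots,0$ place a source followed by $k$ blocks, each made of $s$ filters and one converter. Suppose that the source emits exactly $k$ signals. Number the candidates entering a block by $0,1,2,\dots$. If the filters of this block start with the parities $\beta_1,\dots,\beta_s$, the only candidate that can survive them is the one with the number $\beta_1+2\beta_2+\dots+2^{s-1}\beta_s$. Since $2^s\ge k$, the block can be set to mark any one of the unmarked signals.

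Hence, for each permutation $\pi$ of $\{1,\dots,k\}$, we can choose the starting parities so that signal $j$ is marked in block $\pi(j)$. This signal then undergoes
\begin{equation}
d_j=k+1-\pi(j)
\label{delays}
\end{equation}
delays, and all $k$ signals leave the last cell marked. Let $y(\pi)$ be the configuration left after their passage. It has empty buffers and definite final parities. Let $x(\pi)$ be its primed mirror image on the cells $1,\dots,\ell_k$. Denote by $\Gamma_{\pi\pi'}(t)$ the amplitude, in $e^{-itH(g_0)}\vac$, of the configuration with $x(\pi)$ on the right, $y(\pi')$ on the left and $|0\rangle$ elsewhere. This is a $k!\times k!$ submatrix of $\Psi^\Omega(tg_0)$.

Every move in these cells has weight one, and the factor $t^n/n!$ in the exponential is the volume of the ordered times of $n$ moves. So $\Gamma_{\pi\pi'}(t)$ is the total volume of the timed histories which lead to the given configuration. In such a history the cells ending in $|0\rangle$ never move, and the two halves interact only through annihilations at the central bond. Once the times and types of the annihilations are fixed, the halves are independent and mirror-symmetric. Therefore
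\begin{equation}
\Gamma_{\pi\pi'}(t)=\sum_{n\ge0}\ \sum_{\alpha_1,\dots,\alpha_n}\ \int_{0<t_1<\dots<t_n<t}f^{\alpha}_\pi\,f^{\alpha}_{\pi'}\;dt_1\cdots dt_n .
\label{gram2}
\end{equation}
Here $f^\alpha_\pi$ is the volume of the histories of the left half which end in $y(\pi)$ and in which the last cell emits $\alpha_j$ at time $t_j$, $j=1,\dots,n$. Each term of (\ref{gram2}) is a positive semidefinite matrix. We keep only the term with $n=k$ and all $\alpha_j=\mathsf m$, and call its functions $f_\pi(t_1,\dots,t_k)$.

In this term the source emits exactly $k$ signals, because all the buffers end empty. The input and the final parity of a filter determine its starting parity, and hence its output. Going along the chain, we see that the moves are exactly those used to define $y(\pi)$; only their times are free. They consist of $\ell_k$ creations, together with $\ell_k-1$ hops and $d_j$ delays for signal $j$. The creations precede $t_1$, since the first signal visits every cell, and the moves of signal $j$ precede $t_j$. Put
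\[
n_j(\pi)=\ell_k-1+d_j+\ell_k\delta_{j1}.
\]
Then, with $t_0=0$,
\begin{equation}
\prod_{j=1}^k\frac{(t_j-t_{j-1})^{n_j(\pi)}}{n_j(\pi)!}\le f_\pi(t_1,\dots,t_k)\le\prod_{j=1}^kt_j^{\,n_j(\pi)}.
\label{monomial}
\end{equation}
The upper bound ignores all the other constraints on the times. The lower bound counts only the histories in which the creations come first and signal $j$ makes its whole journey between $t_{j-1}$ and $t_j$.

It follows that the $k!$ functions $f_\pi$ are linearly independent in $L^2$ of the unit simplex. Indeed, choose $w_1>\dots>w_k>0$ linearly independent over $\mathbb{Q}$, and consider the boxes $\sigma^{w_j}\le t_j\le2\sigma^{w_j}$ as $\sigma\to0$. By (\ref{monomial}), on these boxes $f_\pi$ lies between two positive multiples of $\sigma^{\sum_jw_jn_j(\pi)}$. By (\ref{delays}), the exponents are different for different $\pi$. In a non-trivial linear combination the term with the least exponent therefore dominates on a set of positive measure.

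Finally, $f_\pi$ does not depend on $t$ and is homogeneous of degree
\[
\sum_jn_j(\pi)=\ell_k+k(\ell_k-1)+\tfrac12k(k+1),
\]
which is the same for all $\pi$. The retained term of (\ref{gram2}) is thus a fixed positive definite matrix multiplied by $t^m$, where
\[
m=k+2\sum_jn_j(\pi)=2\ell_k+2k\ell_k+k^2\le5k\ell_k .
\]
Hence $\det\Gamma(t)\ge\mathrm{const}\cdot t^{\,k!\,m}$ for $t>0$, and Lemma 4 is proved.

We can now finish the proof of Theorem 2. Put $\Phi(\ell)=\ell^2$ if $q\ge27$, and $\Phi(\ell)=\ell^2\ln(2\ell)$ otherwise. In one dimension, for each $1\le\ell\le r$, the interval admits an $(M,m)$-minor with
\begin{equation}
M\ge\max\{2,e^{4c\ell}\},\qquad m\ln(2m)\le C\Phi(\ell).
\label{summary}
\end{equation}
For $q<27$, or for $\ell<\ell_2=5$, this is Lemma 3. Otherwise we use Lemma 4 with the largest $k$ such that $\ell_k\le\ell$. Then $\ell$ and $\ln k!$ are both of order $k\ln k$, while $m\ln(2m)$ is of order $k^2\ln^2k$.

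Let $\eta$ be the constant of the $D$-dimensional problem. Apply Lemma 2 in one dimension, with $J=\eta/2$, $a=1$ and the index $n_1=\lfloor M/2\rfloor+1\ge\sqrt M$, for which $\theta\le2$. A function cannot exceed its mean everywhere. So there is a Hermitian bond term $g^{(1)}$, with couplings of modulus at most $\eta/2$, for which the interval has $n_1$ weights not smaller than $e^{-C\Phi(\ell)}$.

At the point $(g^{(1)},0,\dots,0)$ of the $D$-dimensional family, $\rho_\Lambda$ is the $A$th tensor power of the density matrix of this interval. With $M_1=n_1^A\ge e^{2cA\ell}$, we have there
\[
e_{M_1}(\rho_\Lambda)\ge\exp\big(-CM_1A\Phi(\ell)\big).
\]
Now use Lemma 1 in $D$ dimensions with the original $J$, and then (\ref{extract}) for $n\le\lfloor M_1/2\rfloor+1$. The last number is an integer not smaller than $\sqrt{M_1}$, so
\begin{equation}
\Big\|\ln\frac1{\lambda_n}\Big\|_a\le CA\Phi(\ell)\qquad\text{for }n\le\lceil e^{cA\ell}\rceil .
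\label{final}
\end{equation}

For $n\le\lceil e^{cr^D}\rceil$ choose $\ell=\min\{r,\,1+\lfloor\ln n/(cA)\rfloor\}$. Then (\ref{final}) gives part (b), and also part (c) in this range of $n$. For the remaining $n\le(1-\delta)q^{r^D}$, apply Lemma 2 to the $D$-dimensional minor of Lemma 3, with $\theta\le1/\delta$. The result is the bound $Cr^{D+1}\ln(2r)$, which implies (\ref{lowerlog}) because now $\ln n\ge cr^D$. Theorem 2 is proved.

\section{Mesoscopic Anthropic Principle and prescribed structures}

A mesoscopic event, such as the presence of a particular molecule at a particular place, is described by a non-zero projector $\Pi$ acting on finitely many cells. Under the conditions of Theorem 1,
\[
\Tr(\rho_\Delta\Pi)>0
\]
for all such events simultaneously. If a device records whether $\Pi$ holds, a branch with the positive answer is therefore present. This is the existence claim of the MAP. It resembles the property of the relativistic vacuum found by Reeh and Schlieder (1961), but here it is generated by the dynamics from a completely factorized state. Some condition on the couplings is necessary: if $\vac$ is an eigenvector of $H$, no branching ever occurs.

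For a structure specified cell by cell, like a given sequence of monomers, we can also estimate the weight.

\statement{Theorem 3.} {\it For every $q\ge2$, every finite set $\Delta$ and every basis configuration $x$ on $\Delta$, the weight $w_x(g)=\langle x|\rho_\Delta(g)|x\rangle$ satisfies
\[
\Big\|\ln\frac1{w_x}\Big\|_a\le C|\Delta|,
\]
where $C$ depends only on $D,q,J,a$.}
\medskip

Take $g_1=S\otimes1$ and $g_\mu=0$ for $\mu>1$, where $S$ is a small positive multiple of the matrix whose entries are all equal to one. The cells then evolve independently, and all the components of $e^{-iS}|0\rangle$ are non-zero. Hence $w_x\ge e^{-C|\Delta|}$ at this point, and Lemma 1 proves the theorem.

The order $|\Delta|$ cannot be improved for most $x$, since at most $q^{|\Delta|/2}$ of the $q^{|\Delta|}$ configurations can have weight above $q^{-|\Delta|/2}$. Estimates for the chance assembly of a replicator are usually exponential in its length. Theorem 3 shows that, for any prescribed sequence, typical local dynamics does not suppress it more strongly than exponentially.

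\section{How small are the small probabilities?}

Most Schmidt worlds are much lighter than the configurations just considered. Put $e^{-L}=\lambda_n$ in (\ref{upper}). Since $N(\lambda_n)\ge n$, we find that for every Hamiltonian
\begin{equation}
\ln\frac1{\lambda_n}\ge\frac{\ln^2n}{32DA\ln q}\qquad\text{whenever }\ln n\ge8Dq^2A\tau .
\label{decay}
\end{equation}
By (\ref{lower}), for $q\ge27$, typical couplings and $CA\le\ln n\le cr^D$, this is the true order of $\ln(1/\lambda_n)$.

Consider the median world, $n=\lfloor q^{r^D}/2\rfloor$, for any $q\ge2$ and large $r$. By (\ref{decay}) and (\ref{lowerlog}), its weight typically lies between $\exp(-Cr^{D+1}\ln r)$ and $\exp(-cr^{D+1})$. The exponent is larger than the volume by a factor of the linear size. Thus the worlds are very far from being equally probable trials. In particular, the measure obtained by simply counting them (Graham, 1973) retains nothing of the dynamics. By Theorem 1 the Schmidt vectors form a complete basis of the region, so counting assigns to every event $\Pi$ in $\Lambda$ the value $q^{-r^D}\Tr\Pi$, for almost every Hamiltonian.

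In (\ref{law}) the small set of exceptional couplings may depend on $r$ and $L$. With a slight loss, one typical Hamiltonian serves for all sizes at once. Namely, for almost every $g$, every $\gamma>0$ and all sufficiently large $r$,
\begin{equation}
\ln\frac1{\lambda_n}\le r^\gamma\Big(A+\frac{\ln^2n}{A}\Big)\qquad\text{for all }n\le\tfrac12q^{r^D}.
\label{as}
\end{equation}
By monotonicity it is enough to check this with $r^{\gamma/2}$ in place of $r^\gamma$, for the powers of two and for the largest allowed $n$. There are at most $Cr^D$ such values. By (\ref{lowerlog}) and Markov's inequality, each fails with probability at most $(Cr^{-\gamma/2}\ln2r)^a$. For $a>2(D+2)/\gamma$ the total is summable over $r$. The Borel--Cantelli lemma, applied for integer $J$ and rational $\gamma$, gives (\ref{as}). Hence, for almost every Hamiltonian, the median world has weight $\exp(-r^{D+1+o(1)})$.

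These statements carry over to the number of Schmidt terms needed to approximate the wave function. An approximation with fewer than $N(\varepsilon)$ terms has error at least $\sqrt\varepsilon$ in norm. On the other hand, by (\ref{renyi}) with $\ell=0$, the worlds lighter than $\varepsilon$ have total weight at most $\sqrt\varepsilon\,e^{2b}$. So, for $q\ge27$ and with other constants, (\ref{law}) also holds for the least Schmidt rank which achieves the accuracy $e^{-L}$. Among nearest-neighbour Hamiltonians at a fixed time, this removes the logarithmic factors from the square-root law of Mackay et al.\ (2026) for the evolved state, and shows that the law is attained by typical homogeneous systems. Their upper bound, on the other hand, covers exponentially decaying interactions and the whole evolution operator, which we have not treated.

\section{Discussion and Conclusions}

The MAP rests on the existence and on the multiplicity of improbable worlds. For a homogeneous lattice universe we have derived both from the dynamics, without any tuning of the couplings.

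The result modifies the estimate $N=f(T/t_P)$ of Kamenshchik and Teryaev. If all non-zero weights are counted, the number of worlds of a region does not grow with time. It has its largest possible value $q^{r^D}$ at all but countably many times, including arbitrarily early ones. If only the worlds above a threshold $e^{-L}$ are counted, the bound (\ref{upper}) contains two terms. The first is proportional to time and allows the exponential growth which these authors expected. The second, $\sqrt{AL}$, has no counterpart in the dimensional argument. It describes the very light worlds on which anthropic selection relies, and by Theorem 2 it is present for typical couplings.

Several limitations should be stated. Our lower bounds hold for arbitrary fixed $J$, that is, for a bounded product of time and interaction strength, and their constants depend on $J$. We have not proved that the term linear in time is attained by typical Hamiltonians, although linear growth of the entropy is known for particular chains (Schuch et al., 2008). Consequently we give no numerical value of $N$ for the real Universe. A logarithmic gap remains for cells with fewer than 27 states, and for the worlds with index $n>e^{cr^D}$. Finally, we have taken the bi-orthogonal definition of worlds as given. We do not claim that every Schmidt vector is stable or looks classical, and whether the existence of a very light branch counts as an explanation is a question which these theorems do not decide.

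Within these limits, the physical premise of the MAP is a theorem. Almost every local law of the class considered gives positive weight to every finite structure, and the weights of the worlds it creates decrease, to within the factors stated above, as slowly as locality allows.

\section*{References}
Arad I, Kitaev A, Landau Z and Vazirani U. An area law and sub-exponential algorithm for 1D systems. arXiv:1301.1162, 2013.\\
Ba\~nuls MC, Hastings MB, Verstraete F and Cirac JI. Matrix product states for dynamical simulation of infinite chains. Phys Rev Lett 2009; 102: 240603.\\
Barvinsky AO and Kamenshchik AY. Preferred basis in quantum theory and the problem of classicalization of the quantum Universe. Phys Rev D 1995; 52: 743-757.\\
Baxter J. Does the actuality of life favor many actual histories? arXiv:2608.23255, 2026.\\
Baxter RJ. A simple solvable $Z_N$ Hamiltonian. Phys Lett A 1989; 140: 155-157.\\
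Bouland A, Fefferman B, Nirkhe C and Vazirani U. On the complexity and verification of quantum random circuit sampling. Nature Phys 2019; 15: 159-163.\\
Brudnyi A. Local inequalities for plurisubharmonic functions. Ann Math 1999; 149: 511-533.\\
Eisert J and Osborne TJ. General entanglement scaling laws from time evolution. Phys Rev Lett 2006; 97: 150404.\\
Everett H. ``Relative state'' formulation of quantum mechanics. Rev Mod Phys 1957; 29: 454-462.\\
Fendley P. Free parafermions. J Phys A 2014; 47: 075001.\\
Fr\"ohlich J, Israel R, Lieb EH and Simon B. Phase transitions and reflection positivity. I. Commun Math Phys 1978; 62: 1-34.\\
Graham N. The measurement of relative frequency. In DeWitt BS and Graham N (Eds.), The Many-Worlds Interpretation of Quantum Mechanics. Princeton University Press 1973.\\
Kamenshchik AY and Teryaev OV. Many-worlds interpretation of quantum theory and mesoscopic anthropic principle. Concepts of Physics 2008; V(4): 575-592. arXiv:0705.2494.\\
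Kamenshchik AY and Teryaev OV. Many-worlds interpretation of quantum theory, mesoscopic anthropic principle and biological evolution. arXiv:1302.5545, 2013.\\
Kato T. Perturbation Theory for Linear Operators. Springer, Berlin 1966.\\
Kim D, Kimura Y, Mackay H, Mitsuhashi Y, Nishikawa H, Rubiliani C, Shang C, Ukai A and Kuwahara T. Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems. arXiv:2509.12014, 2025.\\
Kuwahara T, Alhambra \'AM and Anshu A. Improved thermal area law and quasilinear time algorithm for quantum Gibbs states. Phys Rev X 2021; 11: 011047.\\
Mackay H, Kim D, Vu TV and Kuwahara T. Optimal low-rank compression of quantum dynamics. arXiv:2609.27497, 2026.\\
McCarthy CA. $c_p$. Israel J Math 1967; 5: 249-271.\\
McFadden J. Quantum Evolution. W. W. Norton and Company, New York 2001.\\
Reeh H and Schlieder S. Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern. Nuovo Cimento 1961; 22: 1051-1068.\\
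Robinson DW. Statistical mechanics of quantum spin systems. II. Commun Math Phys 1968; 7: 337-348.\\
Schuch N, Wolf MM, Vollbrecht KGH and Cirac JI. On entropy growth and the hardness of simulating time evolution. New J Phys 2008; 10: 033032.\\
Strasberg P, Schindler J, Wang J and Winter A. Approximate decoherence, recoherence and records in isolated quantum systems. arXiv:2601.19703, 2026.\\
Wallace D. The Emergent Multiverse. Oxford University Press 2012.\\
Zeh HD. Toward a quantum theory of observation. Found Phys 1973; 3: 109-116.

\end{document}
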